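\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}[4]{\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}}
\numberwithin{equation}{section}

\begin{document}

\title[Pfaffians and OSASMs]{Pfaffians and Off-Diagonally Symmetric Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{alternating sign matrices, Pfaffians, Dodgson condensation, $\lambda$-determinant, six-vertex model, $T$-systems.}
\subjclass[2020]{05A15, 05A19, 15A15, 15B35, 82B20}

\begin{abstract}
Robbins and Rumsey expressed the determinant, and its deformation the $\lambda$-determinant, as sums over alternating sign matrices. Kuperberg asked whether the Pfaffian has corresponding formulas involving off-diagonally symmetric alternating sign matrices. We answer this question affirmatively. We expand the Pfaffian in the connected minors of any two consecutive orders and the connected sub-Pfaffians, with coefficients $\pm1$. We also define a $\lambda$-Pfaffian by condensation, and prove that it has exactly one monomial for each off-diagonally symmetric alternating sign matrix. It contains both the Pfaffian and the $\lambda$-determinant as special cases. Analogous formulas are obtained for diagonally symmetric alternating sign matrices.
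\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A square matrix of $0$'s, $1$'s and $-1$'s is an \textit{alternating sign matrix} (ASM) if the non-zero entries of every row and of every column read $1,-1,1,\ldots,-1,1$. An ASM that equals its transpose is \textit{diagonally symmetric} (a DSASM), and a DSASM whose diagonal is zero is \textit{off-diagonally symmetric} (an OSASM). The following is an OSASM of order $6$:
\begin{equation}\label{example}
\begin{pmatrix}
0&0&0&1&0&0\\ 0&0&1&-1&1&0\\ 0&1&0&0&0&0\\ 1&-1&0&0&0&1\\ 0&1&0&0&0&0\\ 0&0&0&1&0&0
\end{pmatrix}.
\end{equation}
The entries of an OSASM have an even sum, so these matrices exist only for even order.

ASMs were discovered by David P. Robbins and Howard Rumsey, Jr.\ \cite{RR} (see also their paper with W. H. Mills \cite{MRR}) inside the condensation method of Charles Dodgson \cite{Dodgson}. For an $n\times n$ matrix $M=(m_{ij})$, let $\Delta_k(i,j)$ be the \textit{connected minor} with rows $i,\ldots,i+k-1$ and columns $j,\ldots,j+k-1$, where $\Delta_0(i,j)=1$. The method computes $\det M$ by iterating the Desnanot--Jacobi identity
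\begin{equation}\label{dj}
\Delta_{k+1}(i,j)\,\Delta_{k-1}(i+1,j+1)=\Delta_k(i,j)\,\Delta_k(i+1,j+1)-\Delta_k(i,j+1)\,\Delta_k(i+1,j).
\end{equation}
Robbins and Rumsey derived two formulas from it. The first writes $\det M$, for each $k$, as a Laurent polynomial in the $\Delta_k$'s and the $\Delta_{k-1}$'s with coefficients $\pm1$. Its terms are indexed by so-called compatible pairs of ASMs. The second concerns the \textit{$\lambda$-determinant}, which is the output of the method when the minus sign in \eqref{dj} is replaced by $+\lambda$. Let us call a position of an ASM \textit{vacant} if its entry is $0$, the entries to its left sum to $0$, and the entries above it sum to $0$. Then
\begin{equation}\label{ldet}
{\det}_\lambda M=\sum_{A}\lambda^{\tilde\nu(A)}(1+\lambda)^{\tilde N(A)}\prod_{i,j}m_{ij}^{A_{ij}},
\end{equation}
where $A$ runs over the ASMs of order $n$, and $\tilde\nu(A)$ and $\tilde N(A)$ are the numbers of vacant positions and of $-1$'s. At $\lambda=-1$ only the permutation matrices remain.

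OSASMs were introduced by Greg Kuperberg \cite{Kuperberg}, who proved with the six-vertex model that there are
\begin{equation}\label{count}
\prod_{i=1}^{p}\frac{(6i-2)!}{(2p+2i)!}=1,\ 3,\ 26,\ 646,\ \ldots
\end{equation}
of order $2p$. The OSASMs without $-1$'s are the perfect matchings that index the terms of a Pfaffian. Kuperberg \cite[Section 8]{Kuperberg} therefore asked whether there are formulas for the Pfaffian of a matrix, involving OSASMs, which generalize the determinant formulas involving ASMs. In this paper we give such a formula for each of the two results of Robbins and Rumsey.

The condensation that we need has two kinds of entries: $D_k(i,j)$ for $i<j$, and $P_k(i)$ for even $k$. They are subject to the rules
\begin{align}
D_{k+1}(i,j)\,D_{k-1}(i+1,j+1)&=D_k(i,j)\,D_k(i+1,j+1)\notag\\
&\qquad+\lambda\,D_k(i,j+1)\,D_k(i+1,j)&&(j\ge i+2),\label{r1}\\
D_k(i,i+1)&=\begin{cases}P_k(i)\,P_k(i+1),&k\text{ even},\\ P_{k+1}(i)\,P_{k-1}(i+1),&k\text{ odd},\end{cases}\label{r2}\\
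P_{k+2}(i)\,P_{k-2}(i+2)&=P_k(i)\,P_k(i+2)+\lambda\,D_k(i,i+2)&&(k\text{ even}).\label{r3}
\end{align}
For $\lambda=-1$ these are satisfied by the connected minors and connected sub-Pfaffians of a skew-symmetric matrix. For general $\lambda$ and even $n$, we start from
\begin{equation}\label{init}
D_0(i,j)=P_0(i)=1,\qquad D_1(i,j)=m_{ij},\qquad P_2(i)=m_{i,i+1},
\end{equation}
and call $\pf_\lambda M=P_n(1)$ the \textit{$\lambda$-Pfaffian} of $M=(m_{ij})_{1\le i<j\le n}$. We prove (in Theorem \ref{thm:lpf}) that
\[
\pf_\lambda M=\sum_{A}\lambda^{\nu(A)}(1+\lambda)^{N(A)}\prod_{i<j}m_{ij}^{A_{ij}},
\]
where $A$ runs over the OSASMs of order $n$, and $\nu(A)$ and $N(A)$ count the vacant positions and the $-1$'s strictly above the diagonal. For $n=4$ this is $m_{12}m_{34}+\lambda m_{13}m_{24}+\lambda^2m_{14}m_{23}$. For $n=6$ the matrix \eqref{example} contributes $\lambda^2(1+\lambda)\,m_{14}m_{23}m_{25}m_{46}/m_{24}$. The analogue of the first formula of Robbins and Rumsey (Theorem \ref{thm:pf}) is an identity for the ordinary Pfaffian in which every OSASM of the relevant order occurs, including those with $-1$'s.

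Several parts of this picture were known before. The identities \eqref{r2} for minors go back to Cayley; Donald Knuth \cite{Knuth} gives their history together with related Pfaffian identities. For $\lambda=-1$, and up to a change of coordinates, the rules \eqref{r1}--\eqref{r3} are the relations of the $T$-system of type $C$ of Atsuo Kuniba, Tomoki Nakanishi and Junji Suzuki \cite{KNS}. Determinant and Pfaffian solutions of this system were found by Kuniba, Shuichi Nakamura and Ryogo Hirota \cite{KNH}, and its cluster algebra structure is described in \cite{IIKKN}. On the determinant side, Noam Elkies, Kuperberg, Michael Larsen and James Propp \cite{EKLP} identified compatible pairs with domino tilings of the Aztec diamond, and the formulas of Robbins and Rumsey were extended by David Speyer \cite{Speyer} and Philippe Di Francesco \cite{DF}.

Pfaffians also appear in the enumeration of symmetric ASMs and tilings, in the work of Kuperberg \cite{Kuperberg}, of Roger E. Behrend, Ilse Fischer and Christoph Koutschan \cite{BFK}, and of Yi-Lin Lee \cite{Lee}. Those results evaluate a particular weighted count as the Pfaffian of a particular matrix. We are not aware of an earlier expansion of the Pfaffian of a general matrix, or of the solution of \eqref{r1}--\eqref{r3}, over OSASMs.

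The plan of the paper is the following. Section \ref{sec:corner} collects what we need about compatible pairs. In Section \ref{sec:dsasm} we adapt the argument of Robbins and Rumsey to a condensation whose solution is a sum over DSASMs. In Section \ref{sec:osasm} we show that \eqref{r1}--\eqref{r3} is a singular limit of this condensation, in which only OSASMs survive. Section \ref{sec:pf} specializes the result to Pfaffians and $\lambda$-determinants, and Section \ref{sec:rem} has some closing remarks. The classical identities used in Section \ref{sec:pf} are verified in Appendix \ref{appen}.

\section{ASMs and Compatible Pairs}\label{sec:corner}

We index matrices by positive integers and pad them with zeros. The \textit{corner sums} of a matrix $A$ are
\[
\bar A(i,j)=\sum_{a\le i,\ b\le j}A_{ab}\qquad(i,j\ge0),
\]
so that $A_{ij}=\bar A(i,j)-\bar A(i-1,j)-\bar A(i,j-1)+\bar A(i-1,j-1)$. An $r\times r$ integer matrix $A$ is an ASM exactly when $\bar A(i,r)=\bar A(r,i)=i$ for $0\le i\le r$, and $\bar A$ increases by $0$ or $1$ at each step along a row or a column. It is symmetric exactly when $\bar A$ is. The empty matrix counts as an OSASM of order $0$. We write $A^{\rightarrow}$, $A^{\downarrow}$ and $A^{\searrow}$ for $A$ moved one step to the right, one step down, and both.

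Following \cite{RR}, ASMs $B$ and $A$ of orders $r$ and $r+1$ are \textit{compatible}, written $B\prec A$, if
\begin{equation}\label{compat}
\max\{\bar A(i,j),\ \bar A(i+1,j+1)-1\}\le\bar B(i,j)\le\min\{\bar A(i,j+1),\ \bar A(i+1,j)\}
\end{equation}
for all $0\le i,j\le r$.

Fix an ASM $B$ of order $r\ge1$, and define, for $1\le i,j\le r$,
\begin{align*}
\alpha^-_{ij}&=\max\{\bar B(i-1,j),\,\bar B(i,j-1)\},&\alpha^+_{ij}&=\min\{\bar B(i,j),\,\bar B(i-1,j-1)+1\},\\
\gamma^-_{ij}&=\max\{\bar B(i-1,j-1),\,\bar B(i,j)-1\},&\gamma^+_{ij}&=\min\{\bar B(i-1,j),\,\bar B(i,j-1)\}.
\end{align*}
Up to an additive constant there are six possibilities for the values of $\bar B$ on $\{i-1,i\}\times\{j-1,j\}$. They are the six states of the six-vertex model, and they are listed in Table \ref{six}. The first one occurs exactly at the vacant positions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
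\begin{tabular}{l|cccccc}
corner sums&$\sq0000$&$\sq0101$&$\sq0011$&$\sq0112$&$\sq0001$&$\sq0111$\\ \hline
$B_{ij}$&$0$&$0$&$0$&$0$&$1$&$-1$\\
$\alpha^-_{ij},\ \alpha^+_{ij}$&$0,0$&$1,1$&$1,1$&$1,1$&$0,1$&$1,1$\\
$\gamma^-_{ij},\ \gamma^+_{ij}$&$0,0$&$0,0$&$0,0$&$1,1$&$0,0$&$0,1$
\end{tabular}
\medskip
\caption{The six local states. Corner sums, $\alpha^\pm_{ij}$ and $\gamma^\pm_{ij}$ are given relative to $\bar B(i-1,j-1)$.}\label{six}
\end{table}

We see that $\alpha^+_{ij}-\alpha^-_{ij}$ is $1$ at the $1$'s of $B$ and $0$ elsewhere, while $\gamma^+_{ij}-\gamma^-_{ij}$ is $1$ at the $-1$'s of $B$ and $0$ elsewhere. The next lemma is due to Robbins and Rumsey \cite{RR}. We include a proof in our notation.

\begin{lem}\label{lem:rr}
Let $B$ be an ASM of order $r\ge1$.
\begin{enumerate}
\item The ASMs $A\succ B$ correspond bijectively to the choices of integers $\bar A(i,j)\in[\alpha^-_{ij},\alpha^+_{ij}]$ for $1\le i,j\le r$.
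\item The ASMs $C\prec B$ correspond bijectively to the choices of integers $\bar C(i-1,j-1)\in[\gamma^-_{ij},\gamma^+_{ij}]$ for $1\le i,j\le r$.
\item If $A_-$ is obtained by choosing $\alpha^-$ everywhere and $C_+$ by choosing $\gamma^+$ everywhere, then $A_-+C_+^{\searrow}=B^{\rightarrow}+B^{\downarrow}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Give $\bar A$ the boundary values of an ASM of order $r+1$. The inequalities in \eqref{compat} that involve these values hold with equality, and the others say that $\alpha^-_{ij}\le\bar A(i,j)\le\alpha^+_{ij}$. If they hold, then
\[
\bar A(i,j)\le\bar B(i,j)\le\bar A(i,j+1)\quad\text{and}\quad\bar A(i+1,j+1)-1\le\bar B(i,j)\le\bar A(i+1,j).
\]
Hence $\bar A$ increases by $0$ or $1$ along rows. The same applies to columns, so every choice gives an ASM.

(2) The stated bounds are the conditions \eqref{compat} for $C\prec B$. They force $\bar C(0,j)=\bar C(j,0)=0$ and $\bar C(r-1,j)=\bar C(j,r-1)=j$. They also give
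\[
\bar C(i,j)\le\bar B(i,j+1)\le\bar C(i,j+1)\le\bar B(i+1,j+1)\le\bar C(i,j)+1,
\]
and likewise for columns. Again every choice gives an ASM.

(3) Both sides are matrices of order $r+1$, and we compare their corner sums at $(i,j)$. For $1\le i,j\le r$ we have $\alpha^-_{ij}+\gamma^+_{ij}=\bar B(i,j-1)+\bar B(i-1,j)$, as required. For $i=r+1$ and $1\le j\le r+1$ both corner sums are $j-1+\min\{j,r\}$. The case $j=r+1$ is the same.
\end{proof}

If $B$ is symmetric, so are $A_-$ and $C_+$. The symmetric $A\succ B$ then arise from independent binary choices at the $1$'s of $B$ on or above the diagonal. In the same way, the symmetric $C\prec B$ arise from binary choices at the $-1$'s of $B$ on or above the diagonal. \emph{From now on, all sums over compatible matrices or pairs are restricted to symmetric matrices.}

We also need two statistics. Let $B\prec A$ be DSASMs, where $A$ has order $r$, and put
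\[
e_{ij}=1-\bar A(i,j)+\bar B(i-1,j-1),\qquad e(A,B)=\sum_{1\le i<j\le r}e_{ij},\qquad e_0(A,B)=\sum_{i=1}^re_{ii}.
\]
Apply Table \ref{six} and Lemma \ref{lem:rr}(2) to $A$. They show that $e_{ij}=1$ at the vacant positions of $A$, that $e_{ij}\in\{0,1\}$ records the choice made at a $-1$ of $A$, and that $e_{ij}=0$ elsewhere. If $\nu_0(A)$ and $N_0(A)$ count the vacant positions and the $-1$'s on the diagonal, it follows that
\begin{equation}\label{sumB}
\sum_{B\prec A}\lambda^{e(A,B)}\mu^{e_0(A,B)}=\lambda^{\nu(A)}\mu^{\nu_0(A)}(1+\lambda)^{N(A)}(1+\mu)^{N_0(A)}.
\end{equation}
Since the rows of an ASM sum to $1$, we have
\begin{equation}\label{ne}
i-\bar A(i,j)=\sum_{a\le i,\ b>j}A_{ab}\qquad(0\le i,j\le r),
\end{equation}
and similarly for $B$. Moreover $e_{ij}=\bigl(i-\bar A(i,j)\bigr)-\bigl(i-1-\bar B(i-1,j-1)\bigr)$. For $a<b$ there are $\binom{b-a}2$ pairs with $a\le i<j<b$, and $b-a$ indices with $a\le i<b$. Summing, we obtain
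\begin{equation}\label{moments}
e(A,B)=\sum_{a<b}\binom{b-a}{2}(A_{ab}-B_{ab}),\qquad e_0(A,B)=\sum_{a<b}(b-a)(A_{ab}-B_{ab}).
\end{equation}

\section{Diagonally Symmetric ASMs}\label{sec:dsasm}

Let $K$ be a field. A \textit{triangular array} of order $r$ is a family $X=(X(i,j))_{1\le i\le j\le r}$ of elements of $K$. For a symmetric integer matrix $A$ we put
\[
X^A=\prod_{i\le j}X(i,j)^{A_{ij}},\qquad\hat X(i,j)=X(i+1,j+1),
\]
with the convention $0^0=1$. Note that $\hat X^{A}=X^{A^{\searrow}}$. We define, for $i\le j$,
\[
u_{ij}(X)=X(i,j)\,X(i+1,j+1),\qquad
v_{ij}(X)=\begin{cases}X(i,j+1)\,X(i+1,j),&j\ge i+2,\\ X(i,i+2)\,X(i+1,i+1)^2,&j=i+1,\\ X(i,i+1),&j=i.\end{cases}
\]
The three cases have a common description. If $S$ is the symmetric matrix with $1$'s at $(i,j)$ and $(j,i)$ and zeros elsewhere, then
\begin{equation}\label{uv}
u_{ij}(X)=X^{S+S^{\searrow}},\qquad v_{ij}(X)=X^{S^{\rightarrow}+S^{\downarrow}}.
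\end{equation}

A \textit{pyramid} of order $n$ is a sequence $X_0,\ldots,X_n$ in which the \textit{level} $X_k$ is a triangular array of order $n-k+1$. In this section we solve the recurrence
\begin{equation}\label{sym}
X_{k+1}(i,j)\,X_{k-1}(i+1,j+1)=\begin{cases}u_{ij}(X_k)+\lambda\,v_{ij}(X_k),&i<j,\\ u_{ii}(X_k)+\mu\,v_{ii}(X_k),&i=j,\end{cases}
\end{equation}
where $1\le k\le n-1$ and $1\le i\le j\le n-k$.

Let $B$ be a DSASM of order $r\ge1$, and let $X$ be a triangular array of order $r+1$ with non-zero entries. Raising the corner sums of a matrix $A$ by $1$ at the positions of the $1$'s of $S$ adds $S+S^{\searrow}-S^{\rightarrow}-S^{\downarrow}$ to $A$. By \eqref{uv}, this multiplies $X^A$ by $u_{ij}/v_{ij}$. For the same reason, lowering the corner sums of $C$ by $1$ at $(i-1,j-1)$ and its mirror image multiplies $\hat X^{-C}$ by $u_{ij}/v_{ij}$. Parts (1) and (2) of Lemma \ref{lem:rr} therefore give
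\begin{align}
\sum_{A\succ B}X^A&=X^{A_-}\prod_{i\le j,\ B_{ij}=1}\Bigl(1+\frac{u_{ij}(X)}{v_{ij}(X)}\Bigr),\label{up}\\
\sum_{C\prec B}\hat X^{-C}&=\hat X^{-C_+}\prod_{i\le j,\ B_{ij}=-1}\Bigl(1+\frac{u_{ij}(X)}{v_{ij}(X)}\Bigr).\label{down}
\end{align}
Part (3) and \eqref{uv} give $X^{A_-}\hat X^{C_+}=\prod_{i\le j}v_{ij}(X)^{B_{ij}}$. Combining the three identities, we get
\begin{equation}\label{key}
\sum_{A\succ B}X^A=\prod_{i\le j}\bigl(u_{ij}(X)+v_{ij}(X)\bigr)^{B_{ij}}\sum_{C\prec B}\hat X^{-C},
\end{equation}
provided that $u_{ij}(X)+v_{ij}(X)\ne0$ wherever $B_{ij}=-1$.

Now take a pyramid that satisfies \eqref{sym} with $\lambda=\mu=1$, and assume that $X_0,\ldots,X_{n-1}$ have non-zero entries. For $1\le k\le n$ let
\[
T_k=\sum_{B\prec A}X_k^A\,\hat X_{k-1}^{-B},
\]
where $A$ has order $n-k+1$ and $B$ has order $n-k$. Clearly $T_n=X_n(1,1)$. For $k<n$ we apply \eqref{key} to $X=X_k$. Its proviso holds by \eqref{sym} if $k\le n-2$, and it is empty if $k=n-1$. By \eqref{sym}, the product in \eqref{key} equals $X_{k+1}^B\hat X_{k-1}^B$. Hence
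\begin{equation}\label{step}
T_k=\sum_B\hat X_{k-1}^{-B}\sum_{A\succ B}X_k^A=\sum_BX_{k+1}^B\sum_{C\prec B}\hat X_k^{-C}=T_{k+1},
\end{equation}
and all the $T_k$ are equal to $X_n(1,1)$.

For arbitrary non-zero $\lambda$ and $\mu$, we multiply each $X_k(i,j)$ by $\lambda^{\binom{j-i}2}\mu^{j-i}$. Since $\binom{d+1}2+\binom{d-1}2=2\binom d2+1$ for $d\ge1$, this turns a solution of \eqref{sym} into a solution with $\lambda=\mu=1$. It does not change $X_n(1,1)$. By \eqref{moments}, it multiplies $X_k^A\hat X_{k-1}^{-B}$ by $\lambda^{e(A,B)}\mu^{e_0(A,B)}$. This proves our first result.

\begin{theo}\label{thm:ds}
Let $\lambda,\mu\in K$ be non-zero. Let $X_0,\ldots,X_n$ be a pyramid satisfying \eqref{sym}, in which $X_0,\ldots,X_{n-1}$ have non-zero entries. Then, for $1\le k\le n$,
\[
X_n(1,1)=\sum_{B\prec A}\lambda^{e(A,B)}\mu^{e_0(A,B)}\,X_k^A\,\hat X_{k-1}^{-B},
\]
where $A$ and $B$ are DSASMs of orders $n-k+1$ and $n-k$.
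\end{theo}

Suppose that $\lambda$, $\mu$ and the entries of $X_1$ are indeterminates, and that all entries of $X_0$ are $1$. As \eqref{sym} involves no subtraction, it defines a pyramid of non-zero rational functions over $\mathbb Q$. The case $k=1$ of Theorem \ref{thm:ds} and equation \eqref{sumB} then give the following.

\begin{theo}\label{thm:ds1}
The solution of \eqref{sym} with $X_0(i,j)=1$ and $X_1(i,j)=m_{ij}$ satisfies
\[
X_n(1,1)=\sum_A\lambda^{\nu(A)}\mu^{\nu_0(A)}(1+\lambda)^{N(A)}(1+\mu)^{N_0(A)}\prod_{i\le j}m_{ij}^{A_{ij}},
\]
where $A$ runs over the DSASMs of order $n$.
\end{theo}

\begin{rem}
Let all $m_{ij}=1$ and $1+\lambda=(1+\mu)^2$. Then \eqref{sym} is solved by $X_k(i,i)=(1+\mu)^{\binom k2}$ and $X_k(i,j)=(1+\mu)^{2\binom k2}$ for $i<j$. Hence
\[
\sum_A(\mu^2+2\mu)^{\nu(A)}\mu^{\nu_0(A)}(1+\mu)^{\tilde N(A)}=(1+\mu)^{\binom n2},
\]
summed over the DSASMs of order $n$. This is a symmetric counterpart of the $2$-enumeration of ASMs \cite{MRR}.
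\end{rem}

\section{Off-Diagonally Symmetric ASMs}\label{sec:osasm}

From here on $n$ is even. Let $\lambda\in K$ be non-zero. Given a pyramid $D_0,\ldots,D_n$, we write $P_k(i)=D_k(i,i)$ for its diagonal entries. We call it a \textit{Pfaffian pyramid} with parameter $\lambda$ if it has the following properties.
\begin{enumerate}
\item We have $P_k(i)=0$ for odd $k$, and all other entries are non-zero.
\item The rules \eqref{r1}--\eqref{r3} hold whenever all their entries belong to the pyramid.
\end{enumerate}
For $r\ge1$, let $\mathcal O_r$ be the set of pairs $(A,B)$ of DSASMs of orders $r$ and $r-1$ such that $B\prec A$ and the matrix of even order is an OSASM. Our aim is to prove that
\begin{equation}\label{goal}
P_n(1)=\sum_{(A,B)\in\mathcal O_{n-k+1}}\lambda^{e(A,B)}\,D_k^A\,\hat D_{k-1}^{-B}\qquad(1\le k\le n).
\end{equation}
The OSASM is always the exponent of the odd level, so the vanishing entries occur only to the power $0$.

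Multiplying $D_k(i,j)$ by $\lambda^{\binom{j-i}2}$ changes neither the diagonal nor the superdiagonal, and it produces a Pfaffian pyramid with parameter $1$. By \eqref{moments}, it is therefore enough to prove \eqref{goal} for $\lambda=1$, and we assume this until Theorem \ref{thm:main}.

We first observe that
\begin{equation}\label{offdiag}
D_{k+1}(i,j)\,D_{k-1}(i+1,j+1)=u_{ij}(D_k)+v_{ij}(D_k)\qquad\text{for all }i<j.
\end{equation}
For $j\ge i+2$ this is \eqref{r1}. For $j=i+1$ we substitute \eqref{r2}. If $k$ is even, we get \eqref{r3} multiplied by $P_k(i+1)^2$. If $k$ is odd, then $v_{i,i+1}(D_k)=0$ and both sides equal $P_{k+1}(i)P_{k+1}(i+1)P_{k-1}(i+1)P_{k-1}(i+2)$.

The two parities of $k$ in \eqref{goal} need different arguments, and we take them in turn.

\subsection{Odd levels}

If $k$ is odd, then $D_{k-1},\ldots,D_n$ is itself a Pfaffian pyramid. So it suffices to treat $k=1$. We put
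\[
X_l(i,j)=(-1)^{(l+1)(j-i)}D_l(i,j)\qquad(0\le l\le n).
\]
These signs cancel in each of the three products in \eqref{offdiag}. On the diagonal, \eqref{r2} gives
\begin{equation}\label{diag}
u_{ii}(X_l)+v_{ii}(X_l)=\begin{cases}P_l(i)P_l(i+1)-D_l(i,i+1)=0,&l\text{ even},\\ D_l(i,i+1)=P_{l+1}(i)P_{l-1}(i+1),&l\text{ odd}.\end{cases}
\end{equation}
Thus $X_0,\ldots,X_n$ satisfies \eqref{sym} with $\lambda=\mu=1$.

We cannot apply Theorem \ref{thm:ds} to this pyramid, because its odd levels have zeros on the diagonal. We therefore perturb it. Let $\eps$ be an indeterminate, let $Y_0=X_0$, and let $Y_1$ be $X_1$ with all diagonal entries replaced by $\eps$.

\begin{lem}\label{lem:limit}
The recurrence \eqref{sym} with $\lambda=\mu=1$ extends $Y_0,Y_1$ to a pyramid $Y_0,\ldots,Y_n$ of non-zero elements of $K(\eps)$. Each $Y_l(i,j)$ is regular at $\eps=0$ and takes the value $X_l(i,j)$ there. Moreover,
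\begin{equation}\label{signed}
X_n(1,1)=\sum_{(A,B)\in\mathcal O_n}X_1^A\,\hat X_0^{-B}.
\end{equation}
\end{lem}

\begin{proof}
The claims about $Y_0$ and $Y_1$ are clear. Let $2\le l\le n$ and suppose that they hold for $Y_0,\ldots,Y_{l-1}$. Since the entries of $Y_{l-2}$ are non-zero, \eqref{sym} defines $Y_l$.

{\bf Case 1.} Suppose that $i<j$ or that $l$ is even. Then the divisor $Y_{l-2}(i+1,j+1)$ has the non-zero value $X_{l-2}(i+1,j+1)$ at $\eps=0$. Since $X$ satisfies the same recurrence, $Y_l(i,j)$ is regular at $\eps=0$ with value $X_l(i,j)$. This value is non-zero.

Before the remaining case we compute $Y_l(i,i)$ for either parity of $l$. After a translation of the indices along the diagonal we may take $i=1$. Theorem \ref{thm:ds}, applied to the pyramid of order $l$ with apex $Y_l(1,1)$, gives
\begin{equation}\label{poly}
Y_l(1,1)=\sum_A\eps^{\tr A}\prod_{a<b}X_1(a,b)^{A_{ab}}\sum_{B\prec A}\hat X_0^{-B},
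\end{equation}
where $A$ runs over the DSASMs of order $l$. If $A_{aa}=-1$, then by \eqref{down} the inner sum has the factor $1+u_{aa}(X_0)/v_{aa}(X_0)$. This factor vanishes by \eqref{diag} at level $0$. So only matrices with diagonal entries in $\{0,1\}$ contribute. Consequently \eqref{poly} is a polynomial in $\eps$, and its constant term is the part of the sum in which $A$ is an OSASM.

{\bf Case 2.} Suppose that $i=j$ and that $l$ is odd. There is no OSASM of order $l$, so the constant term is $0=X_l(i,i)$. The identity matrix is the only ASM of order $l$ with trace $l$, and its inner sum in \eqref{poly} is a single non-zero monomial. Hence $Y_l(i,i)\ne0$.

This completes the induction. Setting $\eps=0$ in \eqref{poly} for $l=n$ gives \eqref{signed}.
\end{proof}

It remains to remove the signs. Put $g(A)=\sum_{i<j}(j-i)A_{ij}$. We have $X_1=D_1$ and $\hat X_0^{-B}=(-1)^{g(B)}\hat D_0^{-B}$, so we must show that $g(B)$ is even for $(A,B)\in\mathcal O_n$. As $A$ is symmetric with zero diagonal and row sums $1$,
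\[
g(A)\equiv\sum_{i<j}(i+j)A_{ij}=\sum_{i=1}^ni=\frac n2(n+1)\equiv\frac n2\pmod 2.
\]
On the diagonal of $A$ only the first and the fourth state of Table \ref{six} can occur. They increase $\bar A(i,i)$ by $0$ and by $2$ respectively. Since $\bar A(n,n)=n$, each occurs $n/2$ times, and so $e_0(A,B)=n/2$. By \eqref{moments}, $g(B)=g(A)-n/2$, which is even. Hence \eqref{signed} is the case $k=1$ of \eqref{goal}.

\subsection{Even levels}

For $k=n$, the sum in \eqref{goal} has the single term $P_n(1)$. Let $k<n$ be even. Then $D_k$ has non-zero entries, and $(A,B)\in\mathcal O_{n-k+1}$ means that $B$ is an OSASM of order $n-k$ and $A\succ B$ is any DSASM. Since the diagonal of $B$ is zero, only factors with $i<j$ occur in \eqref{key}. For $X=D_k$ these factors are given by \eqref{offdiag}, and they are non-zero. As in \eqref{step}, we obtain
\[
\sum_{(A,B)\in\mathcal O_{n-k+1}}D_k^A\,\hat D_{k-1}^{-B}=\sum_{(B,C)\in\mathcal O_{n-k}}D_{k+1}^B\,\hat D_k^{-C}.
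\]
The right-hand side is $P_n(1)$, because $k+1$ is odd. We have now established \eqref{goal} in all cases.

\begin{theo}\label{thm:main}
Let $D_0,\ldots,D_n$ be a Pfaffian pyramid with parameter $\lambda$. Then, for $1\le k\le n$,
\[
P_n(1)=\sum_{(A,B)\in\mathcal O_{n-k+1}}\lambda^{e(A,B)}\prod_{i\le j}D_k(i,j)^{A_{ij}}\prod_{i\le j}D_{k-1}(i+1,j+1)^{-B_{ij}}.
\]
\end{theo}

\begin{rem}
No two terms of this sum are formally equal, even after the superdiagonal entries have been eliminated by \eqref{r2}. Indeed, for both matrices the entries with $j\ge i+2$ appear, up to sign, as exponents. The superdiagonal of the OSASM appears in the exponents of the $P_{k+1}$'s if $k$ is odd, and of the $P_{k-2}$'s if $k$ is even. So the term determines the OSASM. By \eqref{ne}, it also determines the off-diagonal corner sums of the other matrix. The diagonal corner sums are then forced by Lemma \ref{lem:rr}, since the OSASM has zero diagonal.
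\end{rem}

\subsection{The \texorpdfstring{$\lambda$}{lambda}-Pfaffian}

Let $\lambda$ and the $m_{ij}$ be indeterminates. The initial values \eqref{init} satisfy \eqref{r2} for $k=0,1$. For $k=2,3,\ldots$ in turn, we compute $D_k(i,j)$ for $j\ge i+2$ from \eqref{r1}, then $D_k(i,i+1)$ from \eqref{r2}, and then, if $k$ is even, $P_{k+2}(i)$ from \eqref{r3}. Each remaining rule is used exactly once, and no subtraction occurs. With $P_k(i)=0$ for odd $k$, we thus obtain a Pfaffian pyramid of rational functions over $\mathbb Q$. In particular, $\pf_\lambda M=P_n(1)$ is well defined.

We take $k=1$ in Theorem \ref{thm:main} and sum over $B$ by \eqref{sumB} with $\mu=1$. This gives the formula announced in Section \ref{sec:intro}.

\begin{theo}\label{thm:lpf}
For even $n$, the $\lambda$-Pfaffian of $M=(m_{ij})_{1\le i<j\le n}$ is
\[
\pf_\lambda M=\sum_A\lambda^{\nu(A)}(1+\lambda)^{N(A)}\prod_{i<j}m_{ij}^{A_{ij}},
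\]
where $A$ runs over the OSASMs of order $n$. In particular, it is a Laurent polynomial in the $m_{ij}$ over $\mathbb Z[\lambda]$, and for $n=2p$ its number of monomials is given by \eqref{count}.
\end{theo}

\begin{rem}
For positive $\lambda$ and $m_{ij}$, the rules \eqref{r1}--\eqref{r3} evaluate this sum with $O(n^3)$ arithmetic operations. For $\lambda=m_{ij}=1$ and $n=2,4,6,8$ they give
\[
1,\qquad 1+2=3,\qquad 3^2+30=39,\qquad(39^2+4290)/3=1937.
\]
After multiplication by $2^{n/2}$ these become $2,12,312,30992$, the numbers of off-diagonally symmetric domino tilings of the Aztec diamond studied in \cite{Lee}.
\end{rem}

\section{Pfaffians and \texorpdfstring{$\lambda$}{lambda}-Determinants}\label{sec:pf}

Let $M$ be the skew-symmetric matrix of even order $n$ whose entries above the diagonal are indeterminates. For $i<j$ let $D_k(i,j)=\Delta_k(i,j)$ be its connected minors. Let $D_k(i,i)=P_k(i)$ be the Pfaffian of the submatrix with rows and columns $i,\ldots,i+k-1$, which is $1$ for $k=0$ and $0$ for odd $k$. In Appendix \ref{appen} we check that this is a Pfaffian pyramid with parameter $-1$. Theorem \ref{thm:main} therefore yields the following.

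\begin{theo}\label{thm:pf}
For $1\le k\le n$, the Pfaffian of $M$ is expressed in its connected minors and connected sub-Pfaffians of orders $k$ and $k-1$ by
\[
\pf M=\sum_{(A,B)\in\mathcal O_{n-k+1}}(-1)^{e(A,B)}\,
\frac{\prod_iP_k(i)^{A_{ii}}\ \prod_{i<j}\Delta_k(i,j)^{A_{ij}}}
{\prod_iP_{k-1}(i+1)^{B_{ii}}\ \prod_{i<j}\Delta_{k-1}(i+1,j+1)^{B_{ij}}}.
\]
\end{theo}

For example, if $n=6$ and $k=3$, the three OSASMs of order $4$ give
\[
\pf M=\frac{\Delta_3(1,2)\,\Delta_3(3,4)}{m_{23}\,m_{34}\,m_{45}}
-\frac{\Delta_3(1,3)\,\Delta_3(2,4)}{m_{34}\,\Delta_2(2,4)}
+\frac{\Delta_3(1,4)\,\Delta_3(2,3)}{m_{34}\,\Delta_2(2,4)}.
\]

\begin{rem}
We have $\Delta_k(i,i)=P_k(i)^2$ and $\Delta_k(j,i)=\pm\Delta_k(i,j)$. So the square of each term in Theorem \ref{thm:pf} is, up to sign, the term of the same pair $(A,B)$ in the formula of Robbins and Rumsey for $\det M$.
\end{rem}

The case $k=1$ of Theorem \ref{thm:pf}, together with \eqref{sumB}, shows that the sum in Theorem \ref{thm:lpf} is $\pf M$ at $\lambda=-1$. We now show that it also contains \eqref{ldet}. Let $n=2p$, and let $M_t$ be obtained from $M$ by multiplying $m_{ij}$ by $t$ whenever $i,j\le p$ or $i,j>p$. Each of the two diagonal $p\times p$ blocks of an OSASM $A$ has entry sum $\bar A(p,p)\ge0$, and half of this sum lies above the diagonal. So the term of $A$ is multiplied by $t^{\bar A(p,p)}$.

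If $\bar A(p,p)=0$, then the upper diagonal block is zero, since corner sums are monotone. Rotating $A$ by $180^\circ$, we see that the lower one is zero as well. The terms that survive at $t=0$ are therefore those of
\[
A=\begin{pmatrix}0&F\\F^T&0\end{pmatrix},
\]
where $F$ is an arbitrary ASM of order $p$. Every position of the upper diagonal block is vacant, and no position of the lower one is. Hence $\nu(A)=\binom p2+\tilde\nu(F)$ and $N(A)=\tilde N(F)$. Comparing with \eqref{ldet}, we get the following result.

\begin{prop}\label{prop:special}
For $n=2p$ we have $\pf_{-1}M=\pf M$ and
\[
\pf_\lambda M_t\,\big|_{t=0}=\lambda^{\binom p2}\,{\det}_\lambda\,(m_{i,p+j})_{1\le i,j\le p}.
\]
\end{prop}

\section{Concluding Remarks}\label{sec:rem}

Condensation formulas are now available for the following three classes.
\begin{itemize}
\item {\it Unrestricted ASMs.} The expansion of the determinant in connected minors and the $\lambda$-determinant are due to Robbins and Rumsey \cite{RR}.
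\item {\it DSASMs.} The recurrence \eqref{sym} is solved in Theorems \ref{thm:ds} and \ref{thm:ds1}.
\item {\it OSASMs.} The expansion of the Pfaffian is Theorem \ref{thm:pf}, and that of the $\lambda$-Pfaffian is Theorem \ref{thm:lpf}. With Proposition \ref{prop:special}, they answer Kuperberg's question.
\end{itemize}

We end with two problems that we have not treated.
\begin{enumerate}
\item Speyer \cite{Speyer} allows initial data on an arbitrary stepped surface instead of two consecutive levels. Is there a version of Theorem \ref{thm:main} in this generality?
\item Theorem \ref{thm:main} and \eqref{r2} describe the diagonal and superdiagonal entries of a Pfaffian pyramid, and the entries far from the diagonal are covered by \cite{RR}. Which objects index the terms of the entries in between?
\end{enumerate}

\appendix

\section{Connected Minors of a Skew-Symmetric Matrix}\label{appen}

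We keep the notation of Section \ref{sec:pf} and verify that $D_0,\ldots,D_n$ is a Pfaffian pyramid with parameter $-1$. The identities involved are classical (see \cite{Knuth}).

First, the entries that have to be non-zero are non-zero polynomials. Fix $d\ge1$, and specialize $m_{ab}$ for $a<b$ to $1$ if $b-a=d$ and to $0$ otherwise. Then the matrix of $\Delta_k(i,i+d)$ is lower triangular with $1$'s on its diagonal, so $\Delta_k(i,i+d)=1$. For $d=1$ we also get $P_k(i)=1$ for all even $k$.

Rule \eqref{r1} is \eqref{dj}. Rule \eqref{r2} is trivial for $k=0$. For $k\ge1$ we use $\Delta_k(i,i)=P_k(i)^2$ and $\Delta_k(i+1,i)=(-1)^k\Delta_k(i,i+1)$. The case $j=i$ of \eqref{dj} then reads
\[
P_{k+1}(i)^2\,P_{k-1}(i+1)^2=P_k(i)^2\,P_k(i+1)^2-(-1)^k\Delta_k(i,i+1)^2.
\]
As Pfaffians of odd order vanish, the two sides of \eqref{r2} are polynomials with equal squares. They agree up to a global sign, and the specialization with $d=1$ shows that this sign is $+$.

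Finally, let $k\ge2$ be even. We substitute \eqref{r2} into the case $j=i+1$ of \eqref{dj} and obtain
\[
P_{k+2}(i)\,P_k(i+1)^2\,P_{k-2}(i+2)=P_k(i)\,P_k(i+1)^2\,P_k(i+2)-\Delta_k(i,i+2)\,P_k(i+1)^2.
\]
Division by $P_k(i+1)^2$ gives \eqref{r3} with $\lambda=-1$.

\end{document}
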